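\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Short proofs for small degeneracy sets]{Short proofs of regularity and singularity for degenerate convex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Mooney on Lipschitz minimizers of $\int F(\nabla u)\,dx$. The first says that minimizers are $C^1$ if $D^2F$ degenerates only at finitely many coplanar points. We obtain it from one Caccioppoli inequality and the classical linear theory. The second says that a uniformly convex functional in $\R^4$ can have a singular minimizer. We obtain it by writing down an integrand with separated variables, for which both the equation and convexity reduce to identities for a cubic polynomial.
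\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the functional
\begin{equation}\label{Functional}
E(u) = \int_{B_1} F(\nabla u)\,dx,
\end{equation}
where $B_1 \subset \R^n$ and $F$ is $C^1$ and convex. By convexity, a Lipschitz function minimizes $E$ with respect to compactly supported perturbations exactly when it is a weak solution of
\begin{equation}\label{EL}
\dv(\nabla F(\nabla u)) = 0.
\end{equation}

If $D^2F$ is bounded between positive multiples of the identity, then $\nabla u$ is continuous by the De Giorgi--Nash theorem. De Silva and Savin \cite{DS} asked whether strict convexity of $F$ is enough. They proved that it is when $n = 2$ and the set $D_F$ on which $D^2F$ degenerates is finite. Mooney \cite{M1} obtained two results in higher dimensions: minimizers are $C^1$ when $D_F$ is finite and coplanar, and they can fail to be $C^1$ in $\R^4$ when $D_F$ is a torus. Both are discussed further in the survey \cite{M2}.

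Our purpose is to prove these two theorems, in full, by simpler arguments. The regularity proof in \cite{M1} uses Savin's small perturbation theorem \cite{S}, a localization to the convex hull of $D_F$, non-convex subsolutions, and a covering argument. We need none of these. The counterexample in \cite{M1} prescribes $F$ to first order on a cusped hypersurface, checks a two-point convexity inequality through expansions and a case analysis, and applies a convex extension theorem. We replace these steps by a formula, and keep only a final mollification.

\begin{rem}
Several ingredients of the regularity proof come from earlier work. The computation in Lemma \ref{Caccioppoli} is that of \cite[Section 2.2]{DS}, except that we keep track of the level set on the right side. This makes it suitable for De Giorgi iteration in any dimension. The resulting Lemma \ref{NoSpikes} has an analogue for orthotropic equations due to Guan, Liang, Wang and Zhou \cite[Lemma 4.1]{GLWZ}, who also select a good scale by the pigeonhole principle. Truncating a derivative of $u$ to get a subsolution of a uniformly elliptic equation is a device used in \cite{CF} and \cite{M1}.
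\end{rem}

\begin{rem}
Much more is now known when $n = 2$ (\cite{LL}, \cite{LT}). In particular, Lamy and Tione show by planar methods that vanishing mean oscillation of $\nabla u$ at a point implies continuity there, even at degenerate slopes. The same principle finishes our regularity proof.
\end{rem}

\begin{rem}
The singular function below is the one from \cite{M1}, and its two-dimensional profile appears in \cite{MS}. Functions of $|p_1| \pm |p_2|$ were used to build an integrand for a different problem in \cite{M3}.
\end{rem}

Section \ref{Statements} states the theorems and explains the ideas. Sections \ref{C1Proof} and \ref{CounterexProof}, which are independent, contain the proofs. Two routine approximation lemmas are proved in the Appendix.

\section{Statements of Results}\label{Statements}
We work in the setting of \cite{M1}. The integrand $F \in C^1(\R^n)$ is convex and is $C^2$ off a compact set $D_F$, whose complement is the union of the open sets
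$$\mathcal{O}_k := \{k^{-1}I < D^2F < kI\}, \quad k > 1.$$

\begin{thm}[Mooney]\label{C1}
Suppose that $D_F$ is a finite subset of a two-dimensional affine plane in $\R^n$. Then every Lipschitz solution $u$ of (\ref{EL}) belongs to $C^1(B_1)$. In $B_{1/2}$, its gradient has a modulus of continuity determined by $n$, $\|\nabla u\|_{L^{\infty}(B_1)}$ and the sets $\mathcal{O}_k$.
\end{thm}

\begin{rem}
The estimate in \cite{M1} also depends on the moduli of continuity of $D^2F$ away from $D_F$. Our proof removes this dependence.
\end{rem}

The idea is that only finitely many hyperplanes $\{p \cdot e = \text{const.}\}$ meet $D_F$. As a result, a \emph{strictly} increasing function $T(u_e)$ of the derivative $u_e$ satisfies a Caccioppoli inequality. It follows that if $u_e$ is close to any constant in measure, then it is uniformly close to that constant in a smaller ball. At a point of discontinuity, the derivatives of $u$ normal to the plane of $D_F$ must tend to zero. A blow-up limit of $T(u_e)$ is then an $H^1$ function of two variables, and such a function is close in measure to a constant on every small ball.

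\vspace{2mm}

For the second theorem, write points of $\R^{2n}$ as $x = (x_1,\,x_2) \in \R^n \times \R^n$, and set
$$w(x) := \frac{|x_2|^2 - |x_1|^2}{\sqrt{2}\,|x|}, \qquad \mathcal{C} := \{|x_1| = |x_2|\}, \qquad S := \mathcal{C} \cap \sqrt{2}\,S^{2n-1}.$$
The function $w$ is Lipschitz, and it is not differentiable at the origin.

\begin{thm}[Mooney]\label{Counterex}
For each $n \geq 2$ there is a uniformly convex $F \in C^1(\R^{2n}) \cap C^{\infty}(\R^{2n} \setminus S)$ with $D_F = S$, such that $w$ minimizes (\ref{Functional}).
\end{thm}

Here we look for an integrand of the form
$$g\left(\frac{|p_2| + |p_1|}{\sqrt{2}}\right) + g\left(\frac{|p_2| - |p_1|}{\sqrt{2}}\right),$$
which is globally convex as soon as $g$ is even and convex. The Euler--Lagrange equation becomes a linear relation for $a(\tau) = g'(\sqrt{2}\,\tau^3)$ on $[-1,\,1]$, and this relation has an increasing polynomial solution. In $\R^4$ one can take
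$$a(\tau) = 33\tau - 70\tau^3 + 92\tau^5 - 40\tau^7.$$

\section{Proof of Theorem \ref{C1}}\label{C1Proof}
After rotating, subtracting a linear function from $u$ and translating $F$, we may assume that
$$D := D_F \cup \{0\} \subset \R^2 \times \{0\}.$$
Fix $M \geq 1$ and a continuous nondecreasing function $\lambda : [0,\,\infty) \to [0,\,1]$ that vanishes exactly at $0$. We say that $u \in C^{\infty}(B_1)$ is \emph{admissible} if it solves (\ref{EL}) for some smooth convex $F$, which may vary with $u$, such that $|\nabla u| + |\nabla F(\nabla u)| \leq M$ in $B_1$ and
\begin{equation}\label{Ellipticity}
\lambda(d)\,I \leq D^2F(p) \leq \lambda(d)^{-1}I \quad \text{whenever } \dist(p,\,D) \geq d > 0.
\end{equation}
If $u$ is admissible and $r \leq 1$, then so is $r^{-1}u(rx)$. We prove an estimate for admissible functions, and remove the smoothness assumption at the end. Constants that depend only on $n,\,D,\,M$ and $\lambda$ are called universal. Throughout this section, $e$ is one of the vectors $\pm e_1,\,\dots,\,\pm e_n$.

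\subsection{Preliminaries}
We use the following standard linear estimates (\cite{GT}, Theorems 8.17, 8.18 and 8.22).

\begin{prop}\label{Linear}
Let $L = \dv(A\nabla\,\cdot)$, where $A(x)$ is measurable and symmetric with eigenvalues in $[\kappa,\,\kappa^{-1}]$. There are $C,\,\alpha > 0$ depending only on $n$ and $\kappa$ such that, for $v \in H^1(B_{4r})$:
\begin{enumerate}
\item[(i)] if $v \geq 0$ and $Lv \geq 0$, then $\sup_{B_r} v \leq Cr^{-n/2}\|v\|_{L^2(B_{2r})}$;
\item[(ii)] if $v \geq 0$ and $Lv \leq 0$, then $|B_{2r}|^{-1}\int_{B_{2r}} v \leq C\inf_{B_r} v$;
\item[(iii)] if $Lv = 0$, then $\osc_{B_{\rho}} v \leq C(\rho/r)^{\alpha}\sup_{B_r}|v|$ for $\rho \leq r$.
\end{enumerate}
\end{prop}

Let $u$ be admissible. Differentiating (\ref{EL}) gives
\begin{equation}\label{Linearized}
\dv(D^2F(\nabla u)\nabla u_e) = 0.
\end{equation}
Each truncation $\max\{u_e,\,\sigma\}$ is a subsolution of this equation. Its gradient vanishes almost everywhere on $\{u_e \leq \sigma\}$, so it remains a subsolution if we replace the coefficients by $I$ on that set.

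Let $Z$ be the finite set of all numbers $\pm p_i$ with $p \in D$ and $1 \leq i \leq n$, and define
$$T(\tau) := \int_0^{\tau} \lambda(\dist(z,\,Z))\,dz.$$
Then $T$ is $C^1$ and strictly increasing, with $T' \leq 1$. Since $\dist(p \cdot e,\,Z) \leq \dist(p,\,D)$, we have
\begin{equation}\label{TBound}
D^2F(p) \geq T'(p \cdot e)\,I \quad \text{for all } p \in \R^n.
\end{equation}

\begin{lem}\label{Caccioppoli}
Let $u$ be admissible and $V := T(u_e)$. For $k \geq -2M$ and $0 \leq \phi \in C^{\infty}_0(B_1)$,
$$\int_{\{V > k\}} \phi^2|\nabla V|^2 \leq C\int_{\{V > k\}} \left(|\nabla \phi|^2 + \phi\,|D^2\phi|\right)$$
with $C$ universal.
\end{lem}
\begin{proof}
Put $X := \nabla F(\nabla u)$, so that $\partial_eX = D^2F(\nabla u)\nabla u_e$ is divergence-free. We use (\ref{TBound}), and then integrate by parts twice:
\begin{align*}
\int_{\{V > k\}} \phi^2|\nabla V|^2 &\leq \int \phi^2\,\partial_eX \cdot \nabla (V-k)_+ = -\int (V-k)_+\,\partial_eX \cdot \nabla(\phi^2) \\
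&= \int_{\{V > k\}} X \cdot \left(2\phi\,V_e\nabla \phi + (V-k)\,\nabla\partial_e(\phi^2)\right).
\end{align*}
As $|X| \leq M$ and $V - k \leq 3M$, Young's inequality gives the result.
\end{proof}

De Giorgi's iteration now turns bounds in measure into pointwise bounds. The point is that it does so at every level $\ell$, regardless of the location of $D$.

\begin{lem}\label{NoSpikes}
For each $\epsilon > 0$ there is $\mu(\epsilon) \in (0,\,1)$, otherwise universal, with the following property. If $u$ is admissible, $\ell \in \R$, $r \leq 1$ and
$$|\{u_e > \ell\} \cap B_r| \leq \mu(\epsilon)|B_r|,$$
then $u_e \leq \ell + \epsilon$ in $B_{r/2}$.
\end{lem}
\begin{proof}
By scaling take $r = 1$. The cases $|\ell| > M$ are trivial, so let $|\ell| \leq M$. Set
\begin{equation}\label{Gap}
h := \min_{|\tau| \leq M}\left(T(\tau + \epsilon) - T(\tau)\right) > 0,
\end{equation}
and for $i \geq 0$ let
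$$k_i := T(\ell) + (1 - 2^{-i})h, \quad r_i := \tfrac{1}{2}(1 + 2^{-i}), \quad m_i := |\{V > k_i\} \cap B_{r_i}|.$$
Take cutoffs $\phi_i \in C^{\infty}_0(B_{r_i})$ that equal $1$ on $B_{r_{i+1}}$, with $|\nabla \phi_i|^2 + |D^2\phi_i| \leq C4^i$. By Lemma \ref{Caccioppoli}, the function $f_i := \phi_i(V - k_i)_+$ satisfies $\int |\nabla f_i|^2 \leq C4^im_i$. It vanishes off a set of measure $m_i$, so the Sobolev and Cauchy--Schwarz inequalities give
$$2^{-i-1}h\,m_{i+1}^{\frac{n-1}{n}} \leq \|f_i\|_{L^{\frac{n}{n-1}}} \leq C\int |\nabla f_i| \leq C2^im_i.$$
Thus $m_{i+1} \leq (C4^im_i/h)^{n/(n-1)}$. If $m_0$ is small depending on $C/h$ and $n$, induction yields $m_i \leq 4^{-ni}m_0 \to 0$. Hence $V \leq T(\ell) + h \leq T(\ell + \epsilon)$ in $B_{1/2}$.
\end{proof}

\subsection{Localization to the Plane}
We first treat the directions normal to the plane of $D$.

\begin{lem}\label{Normal}
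For each $\sigma > 0$ there is $r(\sigma) \in (0,\,1)$, otherwise universal, such that if $u$ is admissible and $e = \pm e_i$ with $i \geq 3$, then
$$u_e \leq 3\sigma \text{ in } B_{r(\sigma)} \qquad \text{or} \qquad u_e \geq \sigma \text{ in } B_{r(\sigma)}.$$
\end{lem}
\begin{proof}
On $\{u_e > \sigma\}$ we have $\dist(\nabla u,\,D) > \sigma$. Therefore $W := \max\{u_e,\,\sigma\}$ is a subsolution of an equation with ellipticity constant $\kappa = \lambda(\sigma)$. Let $H(\rho) := \sup_{B_{\rho}}W$, and let $J$ be a large integer. Since $\osc_{B_1} W \leq M$, some $\rho \in \{4^{-2},\,\dots,\,4^{-J-1}\}$ satisfies $H(4\rho) - H(\rho) \leq M/J$.

If $H(4\rho) \leq 3\sigma$, the first alternative holds in $B_{\rho}$. If not, the nonnegative supersolution $H(4\rho) - W$ in $B_{4\rho}$ exceeds $\sigma$ on $\{u_e < 2\sigma\}$. Proposition \ref{Linear}(ii) then gives
$$\frac{|\{u_e < 2\sigma\} \cap B_{2\rho}|}{|B_{2\rho}|} \leq \frac{C(\sigma)}{J} \leq \mu(\sigma)$$
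for $J$ large depending on $\sigma$. Lemma \ref{NoSpikes}, with direction $-e$ and level $-2\sigma$, shows that $u_e \geq \sigma$ in $B_{\rho}$. We take $r(\sigma) = 4^{-J-1}$.
\end{proof}

\subsection{Localization to a Point}

\begin{prop}\label{Oscillation}
For each $\epsilon > 0$ there is $\delta(\epsilon) > 0$, otherwise universal, such that $\osc_{B_{\delta}} u_e \leq 4\epsilon$ for every admissible $u$ and every $e$.
\end{prop}
\begin{proof}
If not, there are a direction $e$ and admissible functions $u^j$ with
\begin{equation}\label{Bad}
\osc_{B_{1/j}} u^j_e > 4\epsilon \quad \text{for all } j \geq 1.
\end{equation}
We claim that we may assume in addition that
\begin{equation}\label{Flat}
|\partial_iu^j| \leq 3/j \text{ in } B_1 \quad \text{for } i \geq 3.
\end{equation}
Indeed, fix $m \geq 1$ and apply Lemma \ref{Normal} with $\sigma = 1/m$ and $r = r(\sigma)$. If the second alternative holds for $u^j$ in some normal direction, then (\ref{Linearized}) has ellipticity constant $\lambda(\sigma)$ in $B_r$. For large $j$, Proposition \ref{Linear}(iii) shows that this is incompatible with (\ref{Bad}). So for some $j \geq m/r$ the first alternative holds in all normal directions. We take $r^{-1}u^j(rx)$ as the $m$-th term of a new sequence, which satisfies both (\ref{Bad}) and (\ref{Flat}).

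By Lemma \ref{Caccioppoli} with $k = -2M$, the functions $T(u^j_e)$ are bounded in $H^1(B_{1/2})$. Along a subsequence they converge almost everywhere to some $V \in H^1(B_{1/2})$. Then $u^j_e \to v := T^{-1}(V)$ boundedly and almost everywhere. For $i \geq 3$ it follows from (\ref{Flat}) that $\partial_iv = \lim \partial_e\partial_iu^j = 0$ in the sense of distributions. Thus $v$ and $V$ depend only on the first two variables.

Let $B'_{\rho} \subset \R^2$ be the disk of radius $\rho < 1/4$, and write the average of $V$ over $B'_{\rho}$ as $T(\ell_{\rho})$, with $|\ell_{\rho}| \leq M$. The Poincar\'e inequality in two dimensions gives
$$\frac{1}{|B_{\rho}|}\int_{B_{\rho}} |T(v) - T(\ell_{\rho})|^2 \leq \frac{C}{\rho^2}\int_{B'_{\rho}} |V - T(\ell_{\rho})|^2 \leq C\int_{B'_{\rho}} |\nabla V|^2,$$
and the right side tends to $0$ with $\rho$. Wherever $|v - \ell_{\rho}| \geq \epsilon$, the first integrand is at least $h^2$, with $h$ as in (\ref{Gap}). We can therefore fix $\rho$ such that
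$$|\{|v - \ell_{\rho}| \geq \epsilon\} \cap B_{\rho}| < \mu(\epsilon)|B_{\rho}|.$$
By Fatou's lemma the same holds with $u^j_e$ in place of $v$, for large $j$ in the subsequence. Applying Lemma \ref{NoSpikes} in the directions $\pm e$, at the levels $\pm\ell_{\rho} + \epsilon$, we get $|u^j_e - \ell_{\rho}| \leq 2\epsilon$ in $B_{\rho/2}$. This contradicts (\ref{Bad}) once $j > 2/\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{C1}}
\begin{proof}
Let $u^j$ be the smooth approximations of $u$ from Lemma \ref{Approximation}. By Proposition \ref{Oscillation}, the gradients $\nabla u^j$ have a common modulus of continuity in $B_{1/2}$, which depends only on the stated quantities. By the Arzel\`a--Ascoli theorem, $\nabla u$ inherits this modulus. Applying the result to rescalings of $u$ about each point of $B_1$ shows that $u \in C^1(B_1)$.
\end{proof}

\section{Proof of Theorem \ref{Counterex}}\label{CounterexProof}
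On $\R^{2n}$ we use the functions
$$s := \frac{|x_2| + |x_1|}{\sqrt{2}}, \qquad t := \frac{|x_2| - |x_1|}{\sqrt{2}}, \qquad r := |x| = \sqrt{s^2 + t^2},$$
in terms of which $w = \sqrt{2}\,st/r$ and $\mathcal{C} = \{t = 0\}$. In the open set $\Omega := \{x_1 \neq 0,\ x_2 \neq 0\} = \{s > |t|\}$, put $\omega_i := x_i/|x_i|$. There the vectors
$$\nabla s = \tfrac{1}{\sqrt{2}}(\omega_1,\,\omega_2), \qquad \nabla t = \tfrac{1}{\sqrt{2}}(-\omega_1,\,\omega_2)$$
are orthonormal, and the identity $\Delta|x_i| = (n-1)/|x_i|$ gives
\begin{equation}\label{Laplacians}
\Delta s = \frac{2(n-1)\,s}{s^2 - t^2}, \qquad \Delta t = -\frac{2(n-1)\,t}{s^2 - t^2}.
\end{equation}

\subsection{Reduction to One Variable}
Let $a \in C^{\infty}(\R)$ be an odd function, to be chosen, with
\begin{equation}\label{Monotone}
a'(\tau) \geq 1 + \tau^2.
\end{equation}
Define $g$ by $g(0) = 0$ and $g'(\sqrt{2}\,\tau^3) = a(\tau)$, and let
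$$F_0(p) := g(s(p)) + g(t(p)).$$

\begin{lem}\label{Integrand}
The function $F_0$ is $C^1$ on $\R^{2n}$ and smooth off $\mathcal{C}$, and $F_0 - |p|^2/10$ is convex.
\end{lem}
\begin{proof}
The function $g$ is even and $C^1$. Away from $0$ it is smooth, with $g''(\sqrt{2}\,\tau^3) = a'(\tau)/(3\sqrt{2}\,\tau^2) > 1/5$. So $\tilde{g}(\xi) := g(\xi) - \xi^2/10$ is even and convex. Now $F_0(p) - |p|^2/10 = G(|p_1|,\,|p_2|)$, where
$$G(y_1,\,y_2) := \tilde{g}\left(\frac{y_2 + y_1}{\sqrt{2}}\right) + \tilde{g}\left(\frac{y_2 - y_1}{\sqrt{2}}\right).$$
The function $G$ is convex and is even in each variable, hence nondecreasing in each variable on $[0,\,\infty)^2$. It follows that $G(|p_1|,\,|p_2|)$ is convex. Moreover $G$ is $C^1$, and smooth off $\{|y_1| = |y_2|\}$. By evenness, these properties pass to $G(|p_1|,\,|p_2|)$, including at points where $p_1$ or $p_2$ vanishes.
\end{proof}

For $x \in \Omega$ with $r = 1$ we have
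$$p := \nabla w(x) = \sqrt{2}\,(t^3\nabla s + s^3\nabla t) = \left(-(s^3 - t^3)\,\omega_1,\ (s^3 + t^3)\,\omega_2\right).$$
Since $s > |t|$, we can read off that
\begin{equation}\label{GradientMap}
s(p) = \sqrt{2}\,s^3, \quad t(p) = \sqrt{2}\,t^3, \quad \nabla s(p) = \nabla t(x), \quad \nabla t(p) = \nabla s(x).
\end{equation}
The first two identities extend by continuity to the whole unit sphere. They show that the compact set $\Sigma := \nabla w(S^{2n-1})$ meets $\mathcal{C}$ only in the image of $\{t = 0,\ s = 1\}$, that is,
\begin{equation}\label{Cusps}
\Sigma \cap \mathcal{C} = S.
\end{equation}
From (\ref{GradientMap}) and homogeneity we also get
\begin{equation}\label{Flux}
X := \nabla F_0(\nabla w) = a(t/r)\,\nabla s + a(s/r)\,\nabla t \quad \text{in } \Omega.
\end{equation}
This field is zero-homogeneous and smooth in all of $\Omega$, even across $\mathcal{C}$. Using (\ref{Laplacians}) and $\partial_s(t/r) = \partial_t(s/r) = -st/r^3$, we find that on $\Omega \cap \{r = 1\}$,
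\begin{equation}\label{Divergence}
\dv X = 2(n-1)\,\frac{s\,a(t) - t\,a(s)}{s^2 - t^2} - st\,\left(a'(s) + a'(t)\right).
\end{equation}

\subsection{The Polynomial}

\begin{lem}\label{Polynomial}
There is an odd $a \in C^{\infty}(\R)$ satisfying (\ref{Monotone}) for which $\dv X = 0$ in $\Omega$.
\end{lem}
\begin{proof}
For $|\tau| \leq 1$ let $a(\tau) := \tau\,b(2\tau^2 - 1)$, where
$$b(y) := 8n - 4y + (2n+4)y^2 - 5y^3.$$
Then $a'(\tau) = c(2\tau^2 - 1)$, where
$$c(y) := b(y) + 2(1+y)\,b'(y) = (n-1)(8 + 10y^2) + (8n+4)y - 35y^3.$$
If $s^2 + t^2 = 1$ and $y = s^2 - t^2$, then $2s^2 - 1 = y$ and $2t^2 - 1 = -y$. So (\ref{Divergence}) reads
$$\dv X = st\left[2(n-1)\,\frac{b(-y) - b(y)}{y} - \left(c(y) + c(-y)\right)\right].$$
The two terms in the bracket both equal $2(n-1)(8 + 10y^2)$, so they cancel.

Next, we can write
$$c(y) = 3 + 5(1-y)(1 + 5y + 7y^2) + (n-2)(8 + 8y + 10y^2).$$
Both quadratics have negative discriminant, so $c \geq 3$ for $y \leq 1$. Hence $a' \geq 3 > 1 + \tau^2$ on $[-1,\,1]$. Using an even cutoff to join the polynomial $a'$ to $1 + \tau^2$ just outside this interval, we extend $a$ to a smooth odd function satisfying (\ref{Monotone}).
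\end{proof}

\begin{rem}
For polynomial $b$, the vanishing of the bracket determines the even part of $b$ from its odd part. The simplest solution is $b = 2n - y$. It gives $a = (2n+1)\tau - 2\tau^3$, so that $g$ is a combination of $|\xi|^{4/3}$ and $\xi^2$. This $a$ is increasing on $[-1,\,1]$ only when $n \geq 3$, and the cubic term in $b$ is there to reach $\R^4$.
\end{rem}

\subsection{Proof of Theorem \ref{Counterex}}
\begin{proof}
Take $a$ from Lemma \ref{Polynomial}. By Lemma \ref{Integrand} and (\ref{Cusps}), we can mollify $F_0$ near $\mathcal{C} \setminus S$ without disturbing it on $\Sigma$ (Lemma \ref{Smoothing}). This gives a uniformly convex $F \in C^1(\R^{2n}) \cap C^{\infty}(\R^{2n} \setminus S)$ with $\nabla F(\nabla w) = X$ in $\Omega$.

The field $X$ is bounded, and it is divergence-free away from two subspaces of codimension $n \geq 2$. Cutting a test function off in the $\delta$-neighborhood of these subspaces changes its $W^{1,1}$ norm by $O(\delta^{n-1})$. Hence $\dv X = 0$ weakly in $\R^{2n}$, and $w$ is a minimizer.

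It is clear that $D_F \subset S$. Conversely, let $p = (-\omega_1,\,\omega_2) \in S$. Move $x$ on the unit sphere with $\omega_1,\,\omega_2$ fixed and $t \to 0$. Then $\nabla w(x) - p = O(t^2)$, while (\ref{Flux}) gives
$$|\nabla F(\nabla w(x)) - \nabla F(p)| \geq |a(t)| \geq |t|.$$
So the difference quotients of $\nabla F$ at $p$ are unbounded, and $p \in D_F$.
\end{proof}

\section{Appendix}\label{Appendix}
Both lemmas here are of a standard type, and we prove them for completeness. For the first compare \cite{CF}, and for the second compare the last step in the Appendix of \cite{M1}.

\subsection{Approximation by Smooth Solutions}

\begin{lem}\label{Approximation}
Let $u$ and $F$ be as in Theorem \ref{C1}, normalized as in Section \ref{C1Proof}. There are $u^j \in C^{\infty}(B_1)$ converging to $u$ weakly in $H^1(B_1)$, such that $4u^j(x_0 + x/4)$ is admissible for all $j$ and all $x_0 \in B_{1/2}$. The data $M$ and $\lambda$ depend only on $n$, $\|\nabla u\|_{L^{\infty}(B_1)}$ and the sets $\mathcal{O}_k$.
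\end{lem}
\begin{proof}
All constants below depend only on the listed quantities. Choose $R > \|\nabla u\|_{L^{\infty}(B_1)}$ with $D \subset B_R$. The annulus $\{R \leq |p| \leq 3R\}$ lies in some $\mathcal{O}_k$. After subtracting an affine function from $F$, we thus control its $C^2$ norm on the annulus, and by convexity its $C^1$ norm on $B_{3R}$. Let $\chi \in C^{\infty}_0(B_{3R})$ equal $1$ on $B_{2R}$, and replace $F$ by
$$\chi F + K(|p| - R)_+^2.$$
This does not change $F$ in $B_R$. The function $(|p| - R)_+^2$ is convex, and its Hessian is at most $2I$ everywhere and at least $I$ outside $B_{2R}$. So for $K$ large the new $F$ is strictly convex, with
$$F \geq c|p|^2 - C, \qquad |\nabla F| \leq C(1 + |p|).$$
It also satisfies (\ref{Ellipticity}) almost everywhere, with some positive nondecreasing $\lambda_0$ in place of $\lambda$. Since $u$ solves (\ref{EL}), it is the unique minimizer of $E$ in $u + H^1_0(B_1)$.

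Let $F_j := F * \eta_j + |p|^2/(2j)$, where $\eta_j$ is a standard even mollifier supported in $B_{1/j}$. Consider a point at distance $d > 0$ from $D$. If $d \geq 2/j$, the eigenvalues of $D^2F_j$ there lie in $[\lambda_0(d/2),\,1 + \lambda_0(d/2)^{-1}]$. If $d < 2/j$, they lie in $[1/j,\,Cj] \subset [d/2,\,2C/d]$. Thus all the $F_j$ satisfy (\ref{Ellipticity}) with a single function $\lambda$, and each $F_j$ is uniformly convex with bounded Hessian.

Let $u^j$ minimize $\int_{B_1} F_j(\nabla\,\cdot)$ in $u + H^1_0(B_1)$. It is smooth in $B_1$ by the De Giorgi--Nash and Schauder theorems. Jensen's inequality gives $F \leq F_j$, so
$$E(u^j) \leq \int_{B_1} F_j(\nabla u^j) \leq \int_{B_1} F_j(\nabla u) \to E(u).$$
Hence $\|\nabla u^j\|_{L^2(B_1)} \leq C$. By lower semicontinuity and uniqueness, $u^j \to u$ weakly in $H^1$. Finally, as noted after (\ref{Linearized}), the functions $(u^j_e - R - 1)_+$ are subsolutions of equations with ellipticity constant $\lambda(1)$. Proposition \ref{Linear}(i) bounds them in $B_{3/4}$, and so $|\nabla u^j| + |\nabla F_j(\nabla u^j)| \leq M$ there.
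\end{proof}

\subsection{Smoothing the Integrand}

\begin{lem}\label{Smoothing}
Let $F_0$ and $\Sigma$ be as in Section \ref{CounterexProof}. There is $F \in C^1(\R^{2n}) \cap C^{\infty}(\R^{2n} \setminus S)$ such that $F - |p|^2/20$ is convex and $\nabla F = \nabla F_0$ on $\Sigma$.
\end{lem}
\begin{proof}
By (\ref{Cusps}) there is a smooth, locally finite partition of unity $\{\phi_j\}_{j \geq 1}$ on $\R^{2n} \setminus S$ whose members have compact supports, each of which misses $\mathcal{C}$ or misses $\Sigma$. If the support of $\phi_j$ misses $\mathcal{C}$, let $F_j := F_0$. Otherwise let $F_j$ be a mollification of $F_0$. In both cases $F_j$ is smooth near the support of $\phi_j$, with $D^2F_j \geq I/5$ there. Write
$$E_j := F_j - F_0, \qquad R_j := E_j\,D^2\phi_j + \nabla\phi_j \otimes \nabla E_j + \nabla E_j \otimes \nabla\phi_j.$$
As $F_0$ is $C^1$, we can choose the mollification scales so small that $\|\phi_jE_j\|_{C^1} + \|R_j\|_{L^{\infty}} \leq 2^{-j}/10$. Then
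$$F := F_0 + \sum_j \phi_jE_j$$
is $C^1$. Each term of the sum vanishes near $\Sigma$, so $\nabla F = \nabla F_0$ on $\Sigma$. Off $S$ we have $F = \sum_j \phi_jF_j$, which is smooth. Off $\mathcal{C}$ we have
$$D^2F = \sum_j \phi_jD^2F_j + \sum_j R_j \geq \frac{1}{10}I,$$
and by continuity this lower bound holds off $S$. Since $S$ lies in a sphere, it meets each line at most twice. Thus the $C^1$ function $F - |p|^2/20$ is convex on every line.
\end{proof}

\end{document}
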